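# Attractor counts and basin densities for repeated sums of prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shifted Alladi–Erdős map sends a composite integer to the sum of its prime factors and a prime $p$ to $p+A$. Computations by Shekatkar and Lodato for $A\le10^5$ found at most seven nontrivial attractors, arranged along lines, with two of them usually absorbing most initial values. We prove that infinitely many shifts have at least $\exp(c\log A/\log\log A)$ attractors. We show that the least element of an attractor never exceeds $A+4$, and that this bound is attained exactly when $A+2$ and $A+4$ are twin primes. Using the recently established Riemann hypothesis for Dirichlet $L$-functions, we then prove that every nontrivial basin has a positive natural density. Basin fractions among the integers up to $N$ converge at the rate $O((\log N)^{-1/4})$, uniformly in $A$. The $k$ largest basins miss a proportion $O((\log k)^{-1/4})$ of the integers for every shift, but no fixed number of basins captures almost all integers for every shift.

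> Replace a number by the sum of its prime factors, and add a fixed shift whenever a prime is reached. Every starting value ends in a cycle. A computer can record what share of the first million numbers goes to each cycle, but it cannot tell whether those shares settle down. We show that they do, and that no nontrivial cycle is left with a vanishing share. We also show that the small number of cycles seen in computations does not persist: suitable shifts have as many cycles as one likes.

## I. Introduction

Arithmetic iterations such as the Collatz map [1] are easy to simulate and hard to analyze. One obstacle is that an estimate for a single step says little about whole orbits, whose lengths are unbounded.

Shekatkar and Wong [2] introduced the shifted version of the Alladi–Erdős function [3]. They proved that each shift $A$ has finitely many cycles and that every orbit enters one. Shekatkar and Lodato [4] surveyed shifts up to $10^5$ and initial values up to $N=10^6$. They found at most seven nontrivial attractors per shift, and derived a linear relation between $A$ and the elements of a cycle. They also observed that the two largest basins hold about $92\%$ of the initial values on average. Among their open questions are whether basin sizes stabilize as $N\to\infty$ and how the slopes of the lines are bounded.

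Earlier distribution results that we know of concern one application of the function. Goldfeld [5] proved equidistribution in residue classes. Pollack [6] showed, among other things, that the sum of the distinct prime factors is squarefree as often as a random integer is. Basin densities require control of arbitrary sets through an unbounded number of steps.

We prove three results. First, the number of attractors is unbounded (Theorem 1). Second, the attractor diagram has a sharp linear envelope, and infinitely many of its lines contain infinitely many points (Theorem 2). Third, and principally, every nontrivial basin has a positive density, approached at a rate independent of $A$ (Theorem 3 and Corollary 4).

The third result uses the generalized Riemann hypothesis (GRH): no Dirichlet $L$-function vanishes in $\operatorname{Re}s>1/2$. Alpöge, with Claude, released a machine-checked proof in November 2026 [7]; written accounts are in [8]. We use this as a black box. A reader who prefers not to rely on it may read Section IV and Appendix B as conditional on GRH. Theorems 1 and 2 do not use it.

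Section II sets up the map and its prime trees. Section III treats the number and position of attractors, Section IV treats basins, and Section V lists what remains open. Two analytic estimates are proved in the appendices.

## II. The map and its prime trees

For $n=\prod p_i^{r_i}$ put $B(n)=\sum r_ip_i$, with $B(1)=0$. For $A\ge1$ and $n\ge2$ define

$$
B_A(n)=\begin{cases}n+A,& n\text{ prime},\\ B(n),& n\text{ composite}.\end{cases}
$$

We have $B(mn)=B(m)+B(n)$. Also $B(n)\le n$, with equality only for primes and for $4$. If $n$ is composite with least prime factor $s$, then

$$
B(n)\le s+n/s\le 2+n/2. \tag{1}
$$

Since $B(n)\ge5$ for $n\ge5$, iterating $B$ carries each $n\ge5$ to a prime $p\ge5$. Following [4], the set $T_p$ of integers carried to $p$ is the *prime tree* of $p$. The trees do not depend on $A$. Apart from the integers $2,3,4$, every basin of $B_A$ is a union of trees.

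An attractor is a cycle of $B_A$, and it is *nontrivial* unless it is the fixed point $4$. Let $K_A$ count the nontrivial attractors. The least element $q(\mathcal C)$ of such an attractor $\mathcal C$ is a prime $\ge5$ [4].

We write $e(t)=e^{2\pi it}$, $c_k$ for the Ramanujan sum, and $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. Implied constants are absolute unless stated otherwise.

## III. Number and position of attractors across shifts

We begin with the number of attractors.

**Theorem 1.** *There is $c>0$ such that, for infinitely many $A$, the map $B_A$ has at least $\exp(c\log A/\log\log A)$ attractors of length two.*

Call a pair of primes $(r,s)$ *good* if $r+s+3$ is prime. A good pair gives the cycle $(r+s+3,\,3rs)$ for the shift $A=3rs-r-s-3$. This shift satisfies

$$
3A+10=(3r-1)(3s-1). \tag{2}
$$

For example, $1120=8\cdot140=20\cdot56$ gives the cycles $(53,423)$ and $(29,399)$ at $A=370$. To force many such coincidences we adapt Prachar's pigeonhole argument for shifted prime divisors [9]. It needs the following count, proved in Appendix A.

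**Lemma A.** *There are $\vartheta\in(0,1)$ and arbitrarily large $y$ with the following property. If $W=d_1d_2\le y^\vartheta$ is squarefree and coprime to $30$, then there are $\gg y^2/(W\log^3y)$ good pairs $r,s\in(y,2y]$ with $d_1\mid3r-1$ and $d_2\mid3s-1$.*

*Proof of Theorem 1.* Let $W$ be the largest product of consecutive primes $7\cdot11\cdot13\cdots$ not exceeding $y^\vartheta$. It has $\omega\gg\log y/\log\log y$ prime factors. Put

$$
m(r,s)=\prod_{\ell\mid W}\big(\mathbf 1_{\ell\mid3r-1}+\mathbf 1_{\ell\mid3s-1}\big),
$$

where $\ell$ runs over primes. Expanding the product and applying Lemma A, the sum of $m$ over good pairs in $(y,2y]^2$ is $\gg2^\omega y^2/(W\log^3y)$.

The square of the factor at $\ell$ has mean $(2/\ell)(1+1/\ell)$ over residues modulo $\ell$. Hence the sum of $m^2$ over all integer pairs in $(y,2y]^2$ is $\ll2^\omega y^2(\log y)/W$. By Cauchy–Schwarz, $m>0$ for $\gg2^\omega y^2/(W\log^7y)$ good pairs.

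For these pairs, (2) is a multiple of $W$ not exceeding $36y^2$. Some shift $A\asymp y^2$ therefore arises from $\gg2^\omega/\log^7y$ of them. Different unordered pairs give different cycles. ∎

We turn to the diagram of $q(\mathcal C)$ against $A$. The linear relation in [4] places each cycle on a line. It does not bound the slopes, nor show that any line contains infinitely many cycles. The argument in [2] gives $q(\mathcal C)\le2A^2+10$.

**Theorem 2.** *(a) Every nontrivial attractor satisfies $q(\mathcal C)\le A+4$. Some attractor attains equality if and only if $A+2$ and $A+4$ are prime.*

*(b) Infinitely many lines of positive slope each contain infinitely many points $(A,q(\mathcal C))$.*

Thus a line containing infinitely many points has slope in $[0,1]$. The top line $q=A+4$ contains infinitely many exactly when the twin prime conjecture holds.

*Proof.* (a) Suppose $p=q(\mathcal C)\ge A+4$. Let $r$ be the least prime not dividing $A$, so that $r\le A+1<p$. Let $n=p+kA$ be the first composite in the orbit of $p$. One of $p+A,\dots,p+(r-1)A$ is a proper multiple of $r$, so $k\le r-1$. As $n$ is coprime to $A$, its least prime factor lies in $[r,\sqrt n]$. By (1),

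$$
p\le B(n)\le r+\frac{p+kA}{r},\qquad\text{hence}\qquad p-A\le r+1+\frac1{r-1}. \tag{3}
$$

If $A$ is odd, then $r=2$, so $p=A+4$ and $n=2(A+2)$. The condition $B(n)\ge p$ forces $A+2$ to be prime. Conversely, twin primes $A+2,A+4$ give the cycle $(A+4,2A+4)$.

If $A$ is even, then $4\le p-A\le r+1$, and $p-A$ has no prime factor below $r$. Hence $p=A+r$ with $r\ge5$. It follows that $A\ge6$, and that $r\le A-1$ because $A-1$ is coprime to $A$. Each of the following cases contradicts the minimality of $p$.

- If $k\le r-2$, then (3) gives $B(n)\le p+1-A/r<p$.
- If $k=r-1$ and $A+1$ is composite, then $n=r(A+1)$ and $B(n)\le r+2+(A+1)/2<p$.
- If $k=r-1$ and $A+1$ is prime, then $B(n)=p+1$ is even and $B(p+1)\le2+(p+1)/2<p$.

(b) Zhang [10] proved that, for some $k_0$, every admissible $k_0$-tuple has infinitely many translates containing two primes. Apply this to $\{jt\,k_0!:0\le j<k_0\}$ with $t$ large. We obtain arbitrarily large even $d$ for which $s$ and $s+d$ are both prime infinitely often. Put $g=2^{d/2}$, so that $B(g)=d$. For large such $s$, the pair $(s+d,\,gs)$ is a cycle for $A=(g-1)s-d$. It lies on the line $q=(A+gd)/(g-1)$. ∎

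## IV. Limits and hierarchy of basin sizes

This section uses GRH. Since basins are unions of trees, one statement about trees covers all shifts.

**Theorem 3.** *Each tree $T_p$, $p\ge5$, has a natural density $\delta(p)>0$, and $\sum_p\delta(p)=1$. For $N,y\ge2$,*

$$
\sum_{p\ge5}\left|\frac{\#(T_p\cap[1,N])}{N}-\delta(p)\right|\ll(\log N)^{-1/4},\qquad \sum_{p>y}\delta(p)\ll(\log y)^{-1/4}.
$$

Let $F_{\mathcal C}(A;N)$ be the fraction of $\{2,\dots,N\}$ attracted to $\mathcal C$. Let $D_k(A)$ be the total density of the $k$ largest basins, or of all basins if there are fewer than $k$.

**Corollary 4.** *(a) The basin of every nontrivial attractor has a density $\delta(\mathcal C)\ge\delta(q(\mathcal C))>0$. Uniformly in $A$,*

$$
\sum_{\mathcal C}|F_{\mathcal C}(A;N)-\delta(\mathcal C)|\ll(\log N)^{-1/4}.
$$

*(b) For all $A$ and $k\ge2$, we have $D_k(A)\ge\delta(5)+\delta(7)$ and $1-D_k(A)\ll(\log k)^{-1/4}$.*

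*(c) $D_k(A)=1$ if and only if $K_A\le k$. For every $k$, infinitely many shifts have $D_k(A)<1$.*

*(d) For each prime $p\ge5$, the shifts having an attractor whose only prime is $p$ form a set of density $\delta(p)$.*

*Proof.* For (a), sum Theorem 3 over the trees in each basin. For (b), the trees of the first $k$ primes $\ge5$ lie in at most $k$ basins. Part (c) follows from (a) and Theorem 1. In (d), the condition on $A$ is exactly $p+A\in T_p$. ∎

### A. One step of the map

Let $\rho$ be Dickman's function, defined by $\rho=1$ on $[0,1]$ and $u\rho'(u)=-\rho(u-1)$ for $u>1$. It is positive and nonincreasing, and $\rho(u)\le1/\Gamma(u+1)$ [11]. For $0<v<L$ put

$$
\kappa_L(v)=\frac1v\max\Big\{0,\ \rho\Big(\frac Lv-1\Big)-\frac{L^{0.72}}{L-v}\Big\}.
$$

For large $L$, this is supported in $[L/\log L,\ L-L^{0.72}]$. Moreover $\int_0^L\rho(L/v-1)\,dv/v=1$, and

$$
0\le1-\int\kappa_L\le\rho(\log L)+\int_{L/\log L}^L\min\Big\{1,\frac{L^{0.72}}{L-v}\Big\}\frac{dv}v\ll L^{-1/4}. \tag{4}
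$$

The key estimate, proved in Appendix B, holds for an arbitrary bounded function.

**Proposition B.** *Let $f:\mathbb Z\to[0,1]$ and $\Phi(v)=e^{-v}\sum_{1\le n\le e^v}f(n)$. For $L$ larger than an absolute constant,*

$$
e^{-L}\sum_{1\le n\le e^L}f(B(n))\ \ge\ \int\Phi(v)\kappa_L(v)\,dv-\exp\big(-\tfrac14\log^3L\big). \tag{5}
$$

Applying (5) to both $f$ and $1-f$, and using (4), gives

$$
e^{-L}\sum_{1\le n\le e^L}f(B(n))=\int_0^L\Phi(v)\,\rho\Big(\frac Lv-1\Big)\frac{dv}v+O(L^{-1/4}). \tag{6}
$$

This holds for all $L>0$, since it is trivial for bounded $L$. We use (6) to prove that the densities exist. Their positivity needs the much smaller additive error in (5).

### B. Existence of the densities

Let $\mathcal S$ be any set of primes $\ge5$, and let $f$ be the indicator of $\bigcup_{p\in\mathcal S}T_p$. Then $f(B(n))=f(n)$, so the left side of (6) is $\Phi(L)$. Call the error term $E(L)$, and put

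$$
J(L)=\int_0^L\Phi(v)\rho(L/v)\frac{dv}v=\int_1^\infty\Phi(L/u)\rho(u)\frac{du}u .
$$

Note that $\Phi$ vanishes near $0$. Substituting $\rho(L/v)=1-\int_v^L\rho(t/v-1)\,dt/t$ and changing the order of integration gives $J(L)=\int_0^LE(t)\,dt/t$. Hence $J(\infty)$ exists, and $J(L)=J(\infty)+O(L^{-1/4})$.

Define

$$
\delta(\mathcal S)=J(\infty)\Big/\int_1^\infty\rho(u)\frac{du}u,\qquad \Delta=\Phi-\delta(\mathcal S).
$$

Subtracting $J(L)$ from both sides of (6), and using $\int_1^\infty\rho(u-1)\,du/u=1$, we get

$$
\Delta(L)=\int_1^\infty\Delta(L/u)\big(\rho(u-1)-\rho(u)\big)\frac{du}u+O(L^{-1/4}).
$$

The function $\rho(u-1)-\rho(u)$ is nonnegative and has integral $1$ over $[1,\infty)$. Therefore

$$
\lambda=\int_1^\infty u^{-3/4}\big(\rho(u-1)-\rho(u)\big)\,du<1 .
$$

For any $L_1$, the finite quantity $G=\sup_{0<L\le L_1}L^{1/4}|\Delta(L)|$ satisfies $G\le\lambda G+O(1)$. Thus

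$$
\Phi(L)=\delta(\mathcal S)+O(L^{-1/4}),\quad\text{uniformly in }\mathcal S. \tag{7}
$$

If $\mathcal S$ consists of the primes $p\ge5$ exceeding $y$, then $\Phi(\log y)=0$. So $\delta(\mathcal S)\ll(\log y)^{-1/4}$. This bound and finite additivity give $\delta(\mathcal S)=\sum_{p\in\mathcal S}\delta(p)$ for every $\mathcal S$. The trees cover all $n\ge5$, so $\sum_p\delta(p)=1$.

Finally, apply (7) at $L=\log N$ to the set of $p$ with $\#(T_p\cap[1,N])>\delta(p)N$, and to its complement. This gives the first estimate of Theorem 3.

### C. Positivity of the densities

Take $f=\mathbf 1_{T_p}$. Constants in this subsection may depend on $p$. We first prove a weak lower bound for $\Phi$, and then improve it to a constant.

By Vinogradov's theorem [12, Ch. 26], every large odd $b$ is a sum of three primes in $\gg b^2/\log^3b$ ways. Only $O(b^{7/4})$ of these use a prime below $b^{3/4}$. Take $n=p_1p_2p_3$. For even $b$, represent $b-3$ and take $n=3p_1p_2p_3$. For all large $b$ this gives

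$$
\sum_{\substack{b^2<n\le b^3\\B(n)=b}}\frac1n\gg\frac1{b\log^3b}. \tag{8}
$$

The tree $T_p$ is infinite, because each $b\ge5$ can be written as $2i+3j$ and so has the larger preimage $2^i3^j$. Fix $b_0\in T_p$ beyond which (8) holds. For $y\ge b_0$ let

$$
h(y)=\sum_{n\in T_p,\ y<n\le y^3}\frac1n .
$$

The largest element of $T_p\cap[1,y]$ has a preimage in $(y,y^3]$, so $h(y)\ge y^{-3}$.

Elements of $T_p\cap(y^2,y^3]$ are counted in $h(y^2)$. So are the preimages in (8) of the elements of $T_p\cap(y,y^2]$. Hence $h(y^2)\gg h(y)/\log^3y$. Iterating from $[b_0,b_0^2]$ gives $h(y)\ge\exp(-O((\log\log y)^2))$.

Now $\kappa_L\gg1/L$ on $[L/9,L/2]$, and $\int_{L/9}^{L/2}\Phi(v)\,dv\ge\frac12h(e^{L/9})$. So (5) yields, for some $C_0$ and all large $L$,

$$
\Phi(L)\ge\exp(-C_0\log^2L). \tag{9}
$$

By (4) and the lower bound for $\kappa_L$ on $[L/9,L/2]$, there is $\varepsilon>0$ with $\int(L/v)^{1/4}\kappa_L(v)\,dv\ge1+\varepsilon$ for large $L$. Hence, for a large constant $K$, the function $\psi(v)=1+Kv^{-1/4}$ satisfies

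$$
\int\psi\,\kappa_L\ge\psi(L)+L^{-1/4}\qquad(L\text{ large}). \tag{10}
$$

Choose $L_0$ large and put $\sigma=\frac12\exp(-C_0\log^2L_0)$. By (9), $\Phi\ge\sigma\psi$ on $[\sqrt{L_0},L_0]$. For $L\ge L_0$, the error in (5) is at most $\sigma L^{-1/4}$, and $\kappa_L$ is supported in $[\sqrt{L_0},L-1]$. So (5) and (10) extend the inequality $\Phi\ge\sigma\psi$ to all $L\ge L_0$, one unit interval at a time. Thus $\delta(p)\ge\sigma>0$, and Theorem 3 is proved. ∎

## V. Discussion and conclusions

Basin sizes stabilize for every shift, which answers the question in [4]. The limiting sizes all come from one probability distribution $\delta$ on the primes, and the shift only decides how its atoms are grouped. In particular, the basin entropies considered in [4] converge as $N\to\infty$.

The same distribution explains why a few attractors dominate. A bounded number of small primes carries most of its mass, whatever the value of $A$. The dominance is nevertheless incomplete whenever further attractors exist, and Theorem 1 shows that their number is unbounded.

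We have not evaluated the constants $\delta(p)$, and the exponent $1/4$ is not optimized. Nor have we derived the observed average of $D_2$ over shifts. That appears to require the joint distribution of the trees containing $A+5,A+7,A+11,\dots$, whereas Theorem 3 gives only the individual distributions. The maximal order of $K_A$ also remains open, between the lower bound of Theorem 1 and the upper bound $\pi(A+4)$ implied by Theorem 2.

## Appendix A: Three primes with congruence conditions

We prove Lemma A without GRH, following the major arc method of Montgomery and Vaughan [13]. Two standard tools are used in both appendices.

*Gallagher's lemma* [13, Lemma 4.2]. For a finitely supported sequence $(a_n)$,

$$
\int_{|\beta|\le1/(2h)}\Big|\sum a_ne(n\beta)\Big|^2d\beta\ll h^{-2}\int\Big|\sum_{t<n\le t+h}a_n\Big|^2dt .
$$

*Vinogradov's bound* [12, Ch. 25], combined with Dirichlet's approximation theorem. Suppose $Q\le Y^{2/5}$, and $\theta$ is not within $Q/Y$ of a fraction with denominator at most $Q$. Then $\sum_{p\le t}e(p\theta)\log p\ll YQ^{-1/2}\log^4Y$ for $t\le5Y$.

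We also need Gallagher's prime number theorem, in the form of [13, Lemmas 4.1 and 4.3]. There are absolute constants $C_1,C_2,C_3>0$ with the following properties. The $L$-functions of primitive characters of conductor at most $P$ have in total at most one real zero $\ge1-C_1/\log P$. If they have none, and $e^{\sqrt{\log N}}\le P\le N^{C_2}$, then

$$
\sum_\chi\epsilon(\chi)\ll\exp\Big(-C_3\frac{\log N}{\log P}\Big),\qquad
\epsilon(\chi)=\max_{I}\frac{\big|\sum_{p\in I}\chi(p)\log p-\mathbf 1_{\chi=1}\,\#(I\cap\mathbb Z)\big|}{|I|+N/P}. \tag{11}
$$

Here $\chi$ runs over those primitive characters, and $I$ over subintervals of $[1,N]$.

As in Maier [14], arbitrarily large $P$ have no such zero. Indeed, if $P_0$ has one, write it as $1-C_1/\log P_1$ with $P_1\ge P_0$. Then take $P$ slightly above $P_1$, with the same integer part.

Fix such a $P$ and a small constant $\nu>0$. Put $N=5y=P^{1/\nu}$, $Q=P^{1/2}$ and $\vartheta=\nu/8$, so that $W\le Q^{1/4}$. Let $I_1=I_2=(y,2y]$, $I_3=(y,5y]$, $d_3=1$ and $\phi_i(t)=\mathbf 1_{d_i\mid3t-1}$. Set $S_i(\theta)=\sum_{p\in I_i}\phi_i(p)e(p\theta)\log p$. The logarithmically weighted number of the required pairs is

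$$
\mathcal R=\int_0^1S_1S_2\overline{S_3}\,e(3\theta)\,d\theta .
$$

The major arcs are $|\theta-a/k|\le Q/y$, with $k\le Q$ and $(a,k)=1$. By Vinogradov's bound and Parseval's identity, the minor arcs contribute $\ll y^2Q^{-1/2}\log^5y=o(y^2/W)$.

On the major arcs, expand $\phi_i(t)e(at/k)$ in characters modulo $kd_i\le P$, and pass to primitive characters. The contribution becomes

$$
\sum_{\boldsymbol\chi=(\chi_1,\chi_2,\chi_3)}\mathcal I_{\boldsymbol\chi}\sum_{k\le Q}G_{\boldsymbol\chi}(k),
$$

where, with $S_i(\chi,\beta)=\sum_{p\in I_i}\chi(p)e(p\beta)\log p$,

$$
\mathcal I_{\boldsymbol\chi}=\int_{|\beta|\le Q/y}S_1(\chi_1,\beta)S_2(\chi_2,\beta)\overline{S_3(\chi_3,\beta)}\,e(3\beta)\,d\beta,
$$

$$
G_{\boldsymbol\chi}(k)=\mathbb E\ \bar\chi_1(t_1)\bar\chi_2(t_2)\chi_3(t_3)\,\phi_1(t_1)\phi_2(t_2)\,c_k(t_1+t_2+3-t_3).
$$

The average is over units $t_1,t_2,t_3$ modulo any common period.

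**The arithmetic factor.** By the Chinese remainder theorem, $G_{\boldsymbol\chi}(k)=\prod_\ell g_\ell(j_\ell)$, where $\ell^{j_\ell}\parallel k$ and $g_\ell(j)$ is the corresponding local average with $c_{\ell^j}$.

Write $g^0_\ell$ for the case of three trivial characters. Then $g^0_\ell(j)=0$ for $j\ge2$. The value $g_\ell^0(0)$ is $1/(\ell-1)$ if $\ell\mid W$, and $1$ otherwise. The ratio $\tau_\ell=g_\ell^0(1)/g^0_\ell(0)$ is

$$
\tau_\ell=-\frac{c_\ell(3)}{(\ell-1)^3}\quad(\ell\nmid W),\qquad\tau_\ell=-\frac1{(\ell-1)^2}\quad(\ell\mid W).
$$

The second formula uses $\ell\nmid30$. In particular $\tau_2=1$ and $|\tau_\ell|\le(\ell-1)^{-2}$, so $\prod_\ell(1+\tau_\ell)\gg1$.

We claim that, for all characters,

$$
\sum_j|g_\ell(j)|\le|g_\ell^0(0)|+|g^0_\ell(1)|.
$$

Let $\ell^u$ be the highest power of $\ell$ dividing one of the conductors. If $u=0$, the claim is immediate. The same is true if $u=1$ and $\ell$ divides only the conductor of a $\chi_i$ with $\ell\mid d_i$, because the local character is then constant on the support of $\phi_i$.

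In all other cases, orthogonality gives $g_\ell(j)=0$ for $j\ne u$. Since $\sum_{j\le u}c_{\ell^j}(n)=\ell^u\mathbf 1_{\ell^u\mid n}$ is nonnegative,

$$
|g_\ell(u)|=\Big|\sum_{j\le u}g_\ell(j)\Big|\le g_\ell^0(0)+g_\ell^0(1).
$$

This proves the claim. Hence $\sum_k|G_{\boldsymbol\chi}(k)|\ll1/\varphi(W)$ uniformly.

**The integral.** Subtract $\mathbf 1_{\chi=1}\sum_{n\in I_i}e(n\beta)$ from $S_i(\chi,\beta)$. On $|\beta|\le Q/y$, the remainder is $\ll y\,\epsilon(\chi)$, by partial summation on intervals of length $y/Q$. Its squared $L^2$ norm there is $\ll y\,\epsilon(\chi)^2$, by Gallagher's lemma. The subtracted sums obey the same bounds with $\epsilon(\chi)$ replaced by $1$, and their triple integral is $(1+o(1))y^2$.

Bounding one factor in $L^\infty$ and two in $L^2$, and applying (11), we obtain

$$
\mathcal R=\frac{y^2}{\varphi(W)}\Big(\prod_\ell(1+\tau_\ell)+O(e^{-C_3/\nu})+o(1)\Big).
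$$

For small enough $\nu$ this is $\gg y^2/W$. Each pair has weight $O(\log^3y)$, so Lemma A follows. ∎

## Appendix B: Distribution after one step

We prove Proposition B using GRH. The two largest prime factors of $n$ make $B(n)$ locally uniform, up to a singular series. The small prime factors then average that series away.

Put

$$
x=e^L,\quad\eta=1/L,\quad Q=e^{\log^3L},\quad w=e^{L^{2/3}},\quad M=e^{L^{0.7}}.
$$

Thus $L=Q^{o(1)}$ and $Q=w^{o(1)}$. Let $\mathcal M=\{m\le M:P^+(m)\le w\}$, and define

$$
V=\prod_{p\le w}(1-1/p)^{-1}\asymp L^{2/3},\qquad\mathfrak S(b)=\sum_{k\le Q}\frac{\mu(k)^2}{\varphi(k)^2}c_k(b)\ll\log Q .
$$

For $(a,k)=1$ and $t\ge2$, GRH gives [12, Ch. 20]

$$
\sum_{p\le t}e(ap/k)\log p=\frac{\mu(k)}{\varphi(k)}t+O\big(k\sqrt t\log^2(kt)\big). \tag{12}
$$

### 1. The two largest primes

The following is a variant of the almost-all Goldbach theorems in short intervals (compare [15]).

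**Lemma 5.** *Let $X\le x$, $w\le Y\le X/w$ and $I=(e^{-\eta}Y,Y]$. Then*

$$
\sum_b\Big|\sum_{\substack{p\le X,\ p'\in I\\p+p'=b}}\log p\log p'-|I|\,\mathfrak S(b)\mathbf 1_{1\le b\le X}\Big|\ll XYQ^{-1/3}.
$$

*Proof.* Let $S(\theta)$ and $S'(\theta)$ be the sums of $e(p\theta)\log p$ over $p\le X$ and $p\in I$ respectively. Let $T(\beta)=\sum_{1\le n\le X}e(n\beta)$. For reduced fractions $a/k$ modulo $1$ with $k\le Q$, put

$$
H_{a/k}(\theta)=|I|\frac{\mu(k)^2}{\varphi(k)^2}T(\theta-a/k).
$$

By Cauchy–Schwarz and Parseval, it suffices to show that $\|SS'-\sum H_{a/k}\|_2\ll YX^{1/2}Q^{-1/3}$.

Take major arcs $|\theta-a/k|\le Q/Y$. Off these arcs, $SS'$ has norm $\ll YQ^{-1/2}L^4(XL)^{1/2}$ by Vinogradov's bound, which is acceptable.

For the arcs we need a mean square estimate, which follows by Selberg's argument [16]. Let $\chi$ be a character modulo $k\le Q$. For $2\le t\le2X$, the explicit formula [12, Ch. 19] gives

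$$
\sum_{n\le t}\chi(n)\Lambda(n)-\mathbf 1_{\chi=\chi_0}t=-\sum_{|\gamma|\le X}\frac{t^{1/2+i\gamma}}{1/2+i\gamma}+O(L^2).
$$

Each unit interval contains $O(L)$ ordinates $\gamma$. Therefore $\int_1^{2X}|\sum a_\gamma t^{i\gamma}|^2dt/t\ll L^3\sum|a_\gamma|^2$ for any coefficients $a_\gamma$.

Put $h=Y/(2Q)$, and consider the increment of the explicit formula from $t$ to $t+h$. For $|\gamma|>X/h$, apply the last inequality at the two endpoints separately. For the other zeros, write the increment as $\int_t^{t+h}u^{-1/2+i\gamma}du$ and apply Cauchy–Schwarz first. In both cases the square integral over $2\le t\le X$ is $O(hXL^4)$.

Now expand $e(an/k)$ in characters and apply Gallagher's lemma to $E(\beta)=S(a/k+\beta)-\frac{\mu(k)}{\varphi(k)}T(\beta)$. This gives

$$
\int_{|\beta|\le Q/Y}|E(\beta)|^2d\beta\ll h^{-2}\big(Q^2hXL^4+h^2L\sqrt X+h^3L^2\big)\ll XQ^{-20}.
$$

The second term accounts for prime powers, and the third for the ends of $[1,X]$.

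For $|\beta|\le Q^{-10}/Y$, equation (12) gives $S'(a/k+\beta)=\frac{\mu(k)}{\varphi(k)}|I|+O(YQ^{-10})$. The integral of $|T|^2$ outside that range is $\ll Q^{10}Y\ll XQ^{-20}$.

Consequently $SS'-H_{a/k}$ has norm $O(YX^{1/2}Q^{-10})$ on the arc at $a/k$. The same bound holds for $H_{a/k}$ off that arc. Summing over at most $Q^2$ fractions finishes the proof. ∎

### 2. The small primes

**Lemma 6.** *Uniformly in $b\in\mathbb Z$,*

$$
\sum_{m\in\mathcal M}\frac{\mathfrak S(b-B(m))}m=V\big(1+O(L^{-0.3})\big).
$$

*Proof.* Rankin's inequality with exponent $1/\log w$ gives

$$
\sum_{m>M,\ P^+(m)\le w}\frac1m\ll V\exp(-L^{1/30}). \tag{13}
$$

So we may drop the condition $m\le M$. Since $B$ is completely additive, the sum becomes

$$
\sum_{k\le Q}\frac{\mu(k)^2}{\varphi(k)^2}\sum_{\substack{a\bmod k\\(a,k)=1}}e(ab/k)\prod_{p\le w}\Big(1-\frac{e(-ap/k)}p\Big)^{-1}.
$$

The term $k=1$ equals $V$. For $k>1$ we have $\mu(k)/\varphi(k)\le1/2$. Bound the factors with $p\le Q^3$ trivially, and use (12) with partial summation for the others. The product is then $\ll(\log Q)(\log w)^{1/2}$. The terms with $k>1$ total $\ll(\log Q)^2L^{1/3}\ll VL^{-0.3}$. ∎

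### 3. Proof of Proposition B

For $v$ in the support of $\kappa_L$, put $X=e^v$ and $y=e^{L-v}$. Write $Y_r=y/r$. Let $\mathcal K$ consist of the positive integers $r$ with no prime factor $\le w$ and with

$$
M^2P^+(r)\le Y_r\le X/w .
$$

Let $Z(v)$ be the sum of $f(B(n))$ over

$$
n=mrp'p,\qquad m\in\mathcal M,\quad r\in\mathcal K,\quad e^{-\eta}Y_r/m<p'\le Y_r/m,\quad p'<p\le X .
$$

Here $n\le x$ and $p'>\max(w,P^+(r))$, so $n$ determines $p,p',m,r$. Also $e^{-\eta}y<n/p\le y$, so a given $n$ occurs for a set of $v$ of measure at most $\eta$. Therefore

$$
\sum_{n\le x}f(B(n))\ge\frac1\eta\int Z(v)\,dv . \tag{14}
$$

Fix $m$ and $r$, and put $Y=Y_r/m$ and $s=B(mr)$. Then $w\le Y\le X/w$ and $s\le2LY$. Lemma 5 gives

$$
\sum_{p'\in I}\ \sum_{p'<p\le X}f(p+p'+s)\log p\log p'=|I|\sum_{1\le b\le X}\mathfrak S(b-s)f(b)+O(XYQ^{-1/3}).
$$

The error absorbs $O(Y^2)$ from the pairs with $p\le p'$, and $O(Ys\log Q)$ from shifting the range of $b$.

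We have $\log p\log p'\le v\log Y_r$ and $|I|=(1-e^{-\eta})Y_r/m$. Summing over $m$ by Lemma 6, and then over $r$, gives

$$
\frac{Z(v)}{\eta x}\ge\frac{U(v)}v\Big((1-O(L^{-0.3}))\Phi(v)-O(LQ^{-1/3})\Big), \tag{15}
$$

where

$$
U(v)=V\sum_{r\in\mathcal K}\frac1{r\log Y_r}\ll L^2 .
$$

It remains to bound $U(v)$ from below. The prime number theorem and $\sum_{m\in\mathcal M}1/m\le V$ give

$$
yU(v)\ge(1-O(1/L))\sum_{\substack{mrp'\le y\\m\in\mathcal M,\ r\in\mathcal K}}\frac{\log p'}{\log Y_r}. \tag{16}
$$

Put $z=y^{1/(10\log L)}$. Since $\log y\ge L^{0.72}$, we have $z>M^4$. Write an integer $1<j\le y$ as $mrp'$, where $p'=P^+(j)$ and $m$ is the part of $j/p'$ composed of primes $\le w$. Call $j$ *typical* if

$$
j>y/M,\qquad z<p'\le X/M^3,\qquad m\le M,\qquad P^+(j/p')\le p'/M^2 .
$$

For typical $j$ we have $p'\le Y_r\le M^2p'$. Thus $r\in\mathcal K$, and $j$ contributes at least $1-2\log M/\log z$ to the sum in (16).

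Let $\Psi(y,X)$ count the $j\le y$ with $P^+(j)\le X$. The classical estimates [11, Ch. III.5] give

$$
\Psi(y,X)=y\rho(L/v-1)+O(y/v),\qquad\Psi(y,z)\ll y\exp\Big(-\frac{\log y}{2\log z}\Big)=yL^{-5}.
$$

The first is trivial if $y<X$. Among the integers counted by $\Psi(y,X)$, the atypical ones with $p'>z$ fall into four classes.

- At most $y/M$ have $j\le y/M$.
- By Mertens' theorem, $O(y\log M/v)$ have a prime factor in $(X/M^3,X]$.
- By (13), $O(y/L)$ have $m>M$.
- Those with $P^+(j/p')>p'/M^2$ number at most
$$
y\sum_{p'>z}\frac1{p'}\sum_{p'/M^2<p''\le p'}\frac1{p''}\ll y\,\frac{\log M}{\log z}.
$$

Since $v\ge L/\log L$, these bounds give

$$
U(v)\ge\rho(L/v-1)-O\Big(\frac{L^{0.7}\log L}{L-v}\Big).
$$

For large $L$, the coefficient of $\Phi(v)$ in (15) is therefore at least $\kappa_L(v)$. The error term in (15) integrates to $O(L^4Q^{-1/3})$, which is at most $Q^{-1/4}$. Inserting this into (14) proves (5). ∎
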